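\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\title[A short proof for edge-length ratios of $2$-trees]
{A short proof of the logarithmic bound for edge-length ratios of $2$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The planar edge-length ratio $\rho(G)$ measures how nearly equal the
edge lengths can be in a planar straight-line drawing of a graph $G$.
Sabaei, Emami and Tousinejad showed that
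$\rho(G)\le4+5\lfloor\log_2(2n-3)\rfloor$ for $2$-trees with $n$ vertices.
We give a short, self-contained proof of the stronger bound
$\rho(G)\le1+\lfloor\log_2(2n-3)\rfloor$. A single induction draws the
graph inside any triangle whose sides are longer than $1$, $k$ and $k+1$,
where $k=\lfloor\log_2(2n-3)\rfloor$. Neither bar representations nor a
straightening theorem is needed.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Edges of similar length make a drawing easier to read, but it is NP-hard
to decide whether a graph has a planar straight-line drawing with all
lengths equal~\cite{EW}. One therefore asks, for a given class of graphs,
how far from equal the lengths must be.

Lazard, Lenhart and Liotta~\cite{LLL} showed that a factor of $2$ suffices
for outerplanar graphs, and raised the question for $2$-trees.
Bla\v{z}ej, Fiala and Liotta~\cite{BFL} found $n$-vertex $2$-trees that
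require a factor $\Omega(\log n)$. Upper bounds of $O(n^{0.695})$ by
Borrazzo and Frati~\cite{BF} and $O(\sqrt n)$ by Bekos et
al.~\cite{Bekos} were followed by the matching bound
$4+5\lfloor\log_2(2n-3)\rfloor$ of Sabaei, Emami and
Tousinejad~\cite[Theorem~1.1]{SET}. Theirs is the only earlier proof of a
logarithmic bound that we know. It adapts a bar construction of
Biedl~\cite{Biedl}, carries five boundary conditions through three kinds
of composition, and then straightens the result by a theorem of Pach and
T\'oth~\cite{PT}.

We construct the straight-line drawing directly, using one elementary
lemma and one induction. The argument also lowers the coefficient of the
logarithm from $5$ to $1$.

\subsection{Notation and main results}

Graphs are finite and simple. A \emph{$2$-tree} is grown from one edge,
its \emph{root}, by steps that choose an edge $xy$ and add a new vertex
$u$ together with the edges $xu$ and $yu$. We call $u$ an \emph{apex} of
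$xy$. A \emph{rooted $2$-tree} is a $2$-tree with a fixed sequence of such
steps.

By a \emph{drawing} we always mean a planar straight-line drawing, with
real coordinates and no prescribed embedding. We identify drawn vertices
and edges with their points and segments, and write $|xy|$ for Euclidean
length. For a planar graph $G$ with at least one edge,
\[
  \rho(G)\coloneqq\inf\frac{\max_{e\in E(G)}|e|}{\min_{e\in E(G)}|e|},
\]
the infimum being taken over the drawings of $G$.

\begin{theorem}
\label{thm:main}
If $G$ is a $2$-tree on $n\ge2$ vertices, then
\[
  \rho(G)\le1+\floor{\log_2(2n-3)}.
\]
\end{theorem}

This implies the bound of~\cite{SET} for every $n$, and hence also their
determination of the worst-case order of growth.

\begin{corollary}[\cite{SET}]
\label{cor:order}
The largest value of $\rho(G)$ among $2$-trees on $n$ vertices is
$\Theta(\log n)$.
\end{corollary}

\subsection{Proof overview}

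Several ingredients come from earlier work. Borrazzo and
Frati~\cite[Section~4.1]{BF} use triangles whose sides have horizontal
extents $1$, $k$ and $k+1$ to draw plane $3$-trees of depth $k$. For
$2$-trees, they nest the apexes of an edge and continue inside the
innermost triangle~\cite[Section~4.2]{BF}. Inserting a subgraph into the
vacant region beside an edge is a device used in~\cite[Section~4]{BFL}.
As in~\cite{SET}, which builds on~\cite{Biedl}, the apexes of a short edge
are placed far from it, and only parts of at most half the size cost an
additive constant.

Our contribution is to observe that, for $2$-trees, the three lengths
$1,k,k+1$ are the only geometric invariant needed, provided that the root
may be \emph{any} side of the triangle. An apex placed near the corner
opposite the root reproduces the triangle, and one part of the graph
inherits it. Every other part either hangs on an edge longer than $k+1$,
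or has at most half the size and hangs on an edge longer than $k$. A thin
triangle beside that edge then suffices.

Section~\ref{sec:triangles} supplies the thin triangles, and
Section~\ref{sec:construction} proves Theorem~\ref{thm:main}. Neither
section uses a result from the literature.
Section~\ref{sec:consequences} records the consequences.

\section{From long edges to empty triangles}
\label{sec:triangles}

Triangles are closed, nondegenerate regions of the plane.

\begin{definition}
For an integer $k\ge1$, a \emph{$k$-triangle} is a triangle whose three
sides, in some order, are longer than $1$, $k$ and $k+1$.
\end{definition}

Since the inequalities are strict, a $k$-triangle remains one when a
corner is moved slightly.

\begin{lemma}
\label{lem:thin}
Let $k\ge1$, let $D$ be a drawing contained in a triangle $T$, and let
$ab$ be an edge of $D$ with $|ab|>k+1$. Then there is a $k$-triangle
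$abc\subseteq T$ with $|ac|>1$ and $|bc|>k$ that meets $D$ only in the
segment $ab$.
\end{lemma}

\begin{proof}
Take a point $z$ of the segment $ab$ with $|az|>1$ and $|bz|>k$. Let $c$
tend to $z$ through points of $T$ off the line $ab$. Eventually $|ac|>1$
and $|bc|>k$. The triangle $abc$ lies within distance $|cz|$ of the segment
$ab$, so it eventually misses all vertices and edges disjoint from $ab$.
Every remaining edge other than $ab$ leaves $a$ or $b$ at a positive angle
to $ab$. The angles of $abc$ at $a$ and $b$ tend to zero, so such an edge
eventually meets the triangle only in that endpoint. As $D$ is finite,
one choice of $c$ meets all these requirements.
\end{proof}

\section{The recursive construction}
\label{sec:construction}

\subsection{Components and their roots}

The \emph{size} of a rooted $2$-tree $F$ is $m(F)\coloneqq|V(F)|-2$.
For an edge $e$ of $F$, the \emph{component} $F_e$ is the $2$-tree with
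root $e$ that is grown from $e$ during the construction of $F$. Thus it
contains the apexes of $e$, the apexes of the edges added with them, and
so on.

Let $u_1,\ldots,u_p$ be the apexes of the root $ab$. Then $F$ is the union
of $ab$ and the \emph{branches}
\[
  B_i\coloneqq ab\cup F_{au_i}\cup F_{bu_i}\qquad(1\le i\le p),
\]
each of which is a $2$-tree with root $ab$. Every vertex other than $a,b$
is an apex of exactly one edge. Hence distinct branches share only the
edge $ab$ and its ends, the components $F_{au_i}$ and $F_{bu_i}$ share
only $u_i$, and
\begin{equation}
  m(F)=\sum_{i=1}^p m(B_i),\qquad
  m(B_i)=1+m(F_{au_i})+m(F_{bu_i}).
  \label{eq:sizes}
\end{equation}

\subsection{The drawing conditions}
\label{subsec:conditions}

A drawing of a rooted $2$-tree \emph{fits} a triangle $T$ if the root is a
side of $T$, all other vertices are interior to $T$, and every edge is
longer than $1$. By convexity, all of such a drawing except the root
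segment lies in the interior of $T$.

Fitting drawings can therefore be glued. Suppose that $D$ fits $T$, and
that a triangle $T'\subseteq T$ has an edge $e$ of $D$ as a side and has
interior disjoint from $D$. If $D'$ fits $T'$ with root $e$, then $D$ and
$D'$ meet only in $e$, so $D\cup D'$ is again a drawing that fits $T$.

\subsection{The length bound}

\begin{proposition}
\label{prop:fit}
Let $k\ge1$ be an integer, and let $F$ be a rooted $2$-tree with
$m(F)<2^k$. Every placement of the root as a side of a $k$-triangle $T$
extends to a drawing of $F$ that fits $T$.
\end{proposition}

\begin{proof}
We use induction on $m\coloneqq m(F)$, for all $k$ at once. The case $m=0$
holds because every side of $T$ is longer than $1$. Let $m\ge1$, write
$T=abc$ with root $ab$, and number the branches so that $B_1$ is a largest
one. Call a component or branch \emph{small} if its size is at most $m/2$.
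By~\eqref{eq:sizes}, the graphs $B_i$, $F_{au_i}$ and $F_{bu_i}$ are small
for $i\ge2$, and so is at least one of $F_{au_1}$ and $F_{bu_1}$.

We first note two insertion rules. Suppose that part of $F$ has been drawn
so as to fit $T$. Let $F'$ be a component or branch of size less than $m$
that meets this part exactly in its own root $e$. Then $F'$ can be added,
with the drawing still fitting $T$, if
\begin{enumerate}[label=\textnormal{(I\arabic*)}]
\item\label{rule:long} $|e|>k+1$, or
\item\label{rule:small} $|e|>k$ and $F'$ is small.
\end{enumerate}
For~\ref{rule:long}, Lemma~\ref{lem:thin} gives an empty $k$-triangle on
$e$; we draw $F'$ in it by induction and glue.
For~\ref{rule:small}, we have $m(F')<2^{k-1}$. If $k=1$, there is nothing
to add, and otherwise the same argument applies with $k-1$ in place of
$k$.

\smallskip\noindent
\emph{Step 1: orient the triangle.} We may assume that
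\begin{equation}
  |bc|>k+1,\qquad\text{or}\qquad
  |bc|>k\ \text{ and }\ F_{bu_1}\text{ is small}.
  \label{eq:orient}
\end{equation}
Indeed, if a side at $c$ is longer than $k+1$, name the ends of the root
so that this side is $bc$. Otherwise $|ab|>k+1$. In that case, name the
ends so that $F_{bu_1}$ is small, and replace $T$ by the $k$-triangle
$abc\subseteq T$ that Lemma~\ref{lem:thin} gives for the drawing consisting
of $ab$ alone. A drawing that fits the new triangle also fits the old one.

\smallskip\noindent
\emph{Step 2: place the apexes.} Choose distinct interior points
$c_1,\ldots,c_p$ of $T$ on the median through $c$, in this order from $ab$
towards $c$. Take them so close to $c$ that every $abc_i$ is a
$k$-triangle and \eqref{eq:orient} holds with $c_1$ in place of $c$.
Put $u_1$ at $c_1$. If $|ab|\le k$, also put $u_i$ at $c_i$ for all
$i\ge2$. Join each placed apex to $a$ and $b$, as in
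Figure~\ref{fig:step}. The paths $au_ib$ are nested, so this is a drawing
that fits $T$, and it avoids the interior of $abu_1$.

\smallskip\noindent
\emph{Step 3: add the rest.} By induction, draw $F_{au_1}$ so that it fits
the $k$-triangle $abu_1$, and glue. Next add $F_{bu_1}$ by~\ref{rule:long}
or~\ref{rule:small}, one of which applies by~\eqref{eq:orient}. This
completes $B_1$.

If $|ab|>k$, add $B_2,\ldots,B_p$ one after another by~\ref{rule:small}.
If $|ab|\le k$, then the other two sides of each $k$-triangle $abu_i$ are
longer than $k$, so \ref{rule:small} lets us add $F_{au_i}$ and $F_{bu_i}$
for $i=2,\ldots,p$ in turn. In both cases all of $F$ has been drawn.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95,line join=round,font=\small]
  \begin{scope}
    \fill[black!12] (0,0)--(4.4,0)--(2.2,1.8)--cycle;
    \draw[dashed] (0,0)--(2.2,3.8)--(4.4,0);
    \draw (0,0)--(2.2,1.8);
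    \draw[line width=1.6pt] (0,0)--(4.4,0)--(2.2,1.8);
    \fill (0,0) circle (2pt) node[left] {$a$};
    \fill (4.4,0) circle (2pt) node[right] {$b$};
    \fill (2.2,1.8) circle (2pt) node[above] {$u_1$};
    \node[above] at (2.2,3.8) {$c$};
    \node at (2.2,0.7) {$F_{au_1}$};
    \node at (2.2,-0.55) {(a) $|ab|>k$};
  \end{scope}
  \begin{scope}[xshift=7cm]
    \fill[black!12] (0,0)--(4.4,0)--(2.2,1.8)--cycle;
    \draw[dashed] (0,0)--(2.2,3.8)--(4.4,0);
    \draw (4.4,0)--(0,0)--(2.2,1.8);
    \draw[line width=1.6pt] (0,0)--(2.2,2.8)--(4.4,0)--(2.2,1.8);
    \fill (0,0) circle (2pt) node[left] {$a$};
    \fill (4.4,0) circle (2pt) node[right] {$b$};
    \fill (2.2,1.8) circle (2pt) node[above] {$u_1$};
    \fill (2.2,2.8) circle (2pt) node[above] {$u_2$};
    \node[above] at (2.2,3.8) {$c$};
    \node at (2.2,0.7) {$F_{au_1}$};
    \node at (2.2,-0.55) {(b) $|ab|\le k$};
  \end{scope}
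\end{tikzpicture}
\caption{The induction step for $p=2$, not to scale. The component
$F_{au_1}$ is drawn first, in the shaded triangle. The remaining parts are
then inserted into thin triangles beside the thick edges.}
\label{fig:step}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n=2$, then $\rho(G)=1$. Otherwise let
$k\coloneqq\floor{\log_2(2n-3)}\ge1$. From $2n-3<2^{k+1}$ we get
$m(G)=n-2<2^k$. For any $\delta>0$, the lengths $1+\delta$, $k+\delta$ and
$k+1+\delta$ satisfy the strict triangle inequalities, so they are the
side lengths of a $k$-triangle $T$. By Proposition~\ref{prop:fit}, some
drawing of $G$ fits $T$. Its edges are longer than $1$ and no longer than
the diameter $k+1+\delta$ of $T$. Its edge-length ratio is thus less than
$k+1+\delta$, and $\rho(G)\le k+1$ follows.
\end{proof}

\section{Consequences and the role of the side lengths}
\label{sec:consequences}

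\begin{proof}[Proof of Corollary~\ref{cor:order}]
By~\cite[Corollary~3]{BFL}, the largest value of $\rho(G)$ among
$n$-vertex $2$-trees is $\Omega(\log n)$. By Theorem~\ref{thm:main}, it is
$O(\log n)$.
\end{proof}

The extension to partial $2$-trees in~\cite{SET} also inherits the smaller
constants.

\begin{corollary}
If $G$ has $n$ vertices, at least one edge and treewidth at most $2$, then
$\rho(G)\le1+\floor{\log_2(2n-3)}$.
\end{corollary}

\begin{proof}
Such a graph is a spanning subgraph of a $2$-tree, and erasing edges from a
drawing cannot increase its edge-length ratio.
\end{proof}

Finally, we indicate why triangles give a logarithmic bound here and a
polynomial one in~\cite[Section~4.2]{BF}. There, the length of a root is
divided between the two edges at an apex, so that the requirements of
these two edges add up. In Proposition~\ref{prop:fit}, a large component
does not need a long root, because it can use a long triangle instead.
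A root longer than $k+1$ can therefore be divided as in Step~1, with the
\emph{larger} component on the edge that need only be longer than $1$.
That component receives the whole triangle and keeps the parameter $k$,
while the smaller component loses just one unit.

\end{document}
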